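# The boundary of the Zelevinsky graph and Kazhdan–Lusztig cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible modules of the degenerate affine Hecke algebras are labelled by multisegments. Their restriction multiplicities define a branching graph which contains both the Young graph and Kingman's graph. We find its Martin boundary when the number of segments is bounded and their left ends are prescribed. A boundary point is a finite set of distinct frequencies, each carrying a semistandard tableau. Every boundary point is minimal, and the Martin kernel is a ratio of Kazhdan–Lusztig immanants.

The method applies to every reductive Lie algebra. We determine all non-negative harmonic functions for tensor multiplication on the simple objects of category $\mathcal O$, of the category of Harish-Chandra modules, and of similar categories, at integral infinitesimal characters. The extreme functions are indexed by cells.

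## 1. The main result

We follow [8] in matters of representation theory. The known results that we use are stated in the Appendix.

Let $G$ be a connected complex reductive group with simply connected derived subgroup. Denote its Lie algebra by $\mathfrak g$, its weight lattice by $P$ and its Weyl group by $W$. Give $\mathfrak a=P\otimes\mathbb R$ an invariant inner product. For a finite-dimensional $G$-module $V$ with weight multiplicities $m_V(\eta)$, put
$$\chi_V(x)=\sum_\eta m_V(\eta)e^{(x,\eta)},\qquad x\in\mathfrak a .$$
Fix $\rho\in P$ equal to $1$ on the simple coroots. The infinitesimal character $\nu\in P$ means that of the Verma module $M(\nu)$ with highest weight $\nu-\rho$.

Let $\mathcal C$ be a full category of $\mathfrak g$-modules of finite length, closed under subquotients, finite direct sums and tensor products with all $V$. Assume that its simple objects have infinitesimal characters in $P$, and that only finitely many have infinitesimal character $\rho$. Denote the classes of the latter by $e_a$ and their real span by $E$. Examples are the integral parts of category $\mathcal O$ and of the category of Harish-Chandra modules of a connected linear group.

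A function $\varphi$ on the simple objects of $\mathcal C$ is called *$x$-harmonic* if
$$\sum_L[L\otimes V^*:L']\,\varphi(L)=\chi_V(x)\,\varphi(L')\tag{1.1}$$
for all $V$ and all simple $L'$. We may take $x$ dominant.

Coherent continuation makes $E$ a $W$-module, and attaches to each $v\in E$ a family of virtual modules $L(\nu,v)$, $\nu\in P$. Let $\{c_w\}$ be the Kazhdan–Lusztig basis of $\mathbb R[W]$. Given a set $I$ of simple reflections, write $b\preceq a$ if $e_b$ occurs in $c_we_a$ for some $w$ in the parabolic subgroup $W_I$. The equivalence classes of this preorder are the *$I$-cells*.

**Theorem A.** *Let $x\in\mathfrak a$ be dominant, with stabilizer $W_I$. The non-negative $x$-harmonic functions form a simplicial cone, whose extreme rays are in bijection with the $I$-cells.*

*The ray of a cell $C$ is spanned by the first non-zero Taylor coefficient at $t=0$ of the formal sum of simple modules*
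$$\sum_{\nu\in P}e^{(x+t\xi,\nu)}L(\nu,e_a).\tag{1.2}$$
*Here $a$ is any element of $C$, and $\xi$ is any regular dominant vector.*

For the category of finite-dimensional modules there is one cell, and the solution is $\varphi(L)=\chi_L(x)$. The potential theory of this case is due to Biane [5]; see Lecouvey and Tarrago [15] for graded versions. Mazorchuk and Zhu [17] studied tensor graphs of infinite-dimensional modules in small rank.

Our motivation comes from the paper of Kerov, Okounkov and Olshanski [11]. They joined the Young graph to Kingman's graph by the family of Jack graphs, and identified the boundary with the Thoma simplex. The Macdonald case, left open there, was settled by Matveev [16]. In these theorems the extreme harmonic functions are homomorphisms of the algebra of symmetric functions. When a graph comes only from a module over that algebra, the Thoma parameters need not determine an extreme function. For a recent problem of this kind see [6].

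The Young and Kingman graphs are also parts of a single such graph, the branching graph of the degenerate affine Hecke algebras. Theorem B in Section 5 describes its boundary for a bounded number of segments. Its new feature is that the multiplicity of a Thoma parameter is replaced by a semistandard tableau.

We do not treat an unbounded number of segments. That classification would contain the theorems of Thoma and Kingman in full, and our estimates, which depend on the rank, do not reach it.

Several ingredients have earlier sources. Leading Taylor coefficients of coherent families, and the behaviour of their degrees along the cell order, go back to Joseph [9] and to Barbasch and Vogan [2]. Kildetoft and Mazorchuk [12] applied Perron–Frobenius theory to cells. In type A, the positivity in Lemma 6.1 is a case of a theorem of Rhoades and Skandera [18]. The ergodic method is that of Vershik and Kerov [20], and we take the use of falling factorials and the final variance argument from [11]. The main new steps are the uniform estimate of Lemma 6.3 and the completeness statement of Lemma 6.4.

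Section 2 recalls the Martin boundary. Sections 3 and 4 contain examples, and Section 5 states Theorem B. Sections 6 and 7 develop the two tools: positive harmonic polynomials and the asymptotics of a dimension formula. Both theorems are proved in Section 8.

## 2. The Martin boundary of a branching graph

Let $\Gamma=\bigsqcup_{n\ge0}\Gamma_n$ have finite levels and a single root $\varnothing$. Let $\varkappa(\mathfrak m,\mathfrak n)\ge0$ be multiplicities of edges between consecutive levels. Denote by $\dim(\mathfrak m,\mathfrak n)$ the weighted number of ascending paths, and assume that $\dim\mathfrak n=\dim(\varnothing,\mathfrak n)$ is always positive.

A function is *harmonic* if
$$\varphi(\mathfrak m)=\sum_{\mathfrak n}\varkappa(\mathfrak m,\mathfrak n)\varphi(\mathfrak n),$$
and *normalized* if $\varphi(\varnothing)=1$. The *Martin kernel* is
$$K(\mathfrak m,\mathfrak n)=\dim(\mathfrak m,\mathfrak n)/\dim\mathfrak n .$$
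The *Martin boundary* is the set of pointwise limits of $K(\,\cdot\,,\mathfrak n)$ as the level of $\mathfrak n$ tends to infinity. Its points are normalized non-negative harmonic functions.

**Theorem** ([7]; see [11, Section 2]). *Every extreme normalized non-negative harmonic function belongs to the Martin boundary. Every normalized non-negative harmonic function is the barycenter of a unique probability measure on the extreme ones.*

## 3. Example: category $\mathcal O$ for $\mathfrak{sl}_2$

The simple objects are the modules $V_n$ of dimension $n\ge1$ and the Verma modules $M_n=M(-n)$, $n\ge0$. In the Grothendieck group, with $V_0=0$,
$$V_n\otimes V_2=V_{n-1}+V_{n+1},\qquad M_n\otimes V_2=M_{n-1}+M_{n+1}\quad(n\ge1),$$
$$M_0\otimes V_2=2M_1+V_1 .$$
For the eigenvalue $z+z^{-1}$ with $z>1$, the two extreme functions are
$$\varphi(V_n)=\frac{z^n-z^{-n}}{z-z^{-1}},\qquad\varphi(M_n)=0,$$
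and
$$\varphi(V_n)=z^{-n},\qquad\varphi(M_0)=1,\qquad\varphi(M_n)=z^n+z^{-n}\quad(n\ge1).$$
They remain distinct at $z=1$, because each cell has one element. In higher rank, the rays belonging to one cell merge as $x$ reaches the corresponding walls.

## 4. Example: the Young and Kingman graphs

The degenerate affine Hecke algebra $\mathcal H_n$ is generated by $\mathbb C[S_n]$ and commuting elements $y_1,\dots,y_n$. The relations are $s_iy_i=y_{i+1}s_i-1$, and $s_iy_j=y_js_i$ for $j\ne i,i+1$. We consider finite-dimensional modules in which the $y_i$ have integer eigenvalues.

For integers $a<b$, the *segment* $[a,b)$ is the one-dimensional $\mathcal H_{b-a}$-module with $s_i=1$ and $y_i=a+i-1$. Under induction, the Grothendieck groups form the polynomial ring $\mathcal R$ in the segments. We set $[a,a)=1$, and $[a,b)=0$ for $b<a$.

The simple modules $Z(\mathfrak m)$ are indexed by *multisegments*, that is, finite multisets of segments. Restriction from $\mathcal H_n$ to $\mathcal H_{n-1}$ is the derivation $D$ of $\mathcal R$ given by $D[a,b)=[a,b-1)$. The formula
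$$DZ(\mathfrak n)=\sum_{\mathfrak m}\varkappa(\mathfrak m,\mathfrak n)Z(\mathfrak m)$$
defines the *Zelevinsky graph*. A function $\varphi$ is harmonic exactly when the formal series $X=\sum\varphi(\mathfrak m)Z(\mathfrak m)$ satisfies $DX=X$.

Let $\lambda$ be a partition. The multisegment $\{[1-i,\lambda_i+1-i)\}$ gives the Specht module of shape $\lambda$, so these vertices form the Young graph. The multisegment $\{[0,\lambda_i)\}$ gives the product $\prod_i[0,\lambda_i)$. By the Leibniz rule, these vertices form Kingman's graph.

## 5. Zelevinsky graphs and their boundaries

Fix integers $\mu_1\ge\dots\ge\mu_N$. Let $\mathbb M(\mu)$ be the subgraph of multisegments whose left ends form a submultiset of $\mu$. It has finite levels and is closed under passing to lower vertices.

Complete a vertex $\mathfrak n$ to $N$ segments by adding empty segments at the unused left ends. List the segments as $[u_1,\nu_1),\dots,[u_N,\nu_N)$, so that
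$$\nu_1\ge\dots\ge\nu_N,\qquad u_j\le\nu_j,\qquad u_j\le u_{j+1}\ \text{ if }\nu_j=\nu_{j+1}.\tag{5.1}$$
The rearrangement $u$ of $\mu$ is the *word* of $\mathfrak n$.

Let $E_\mu$ have a basis $\delta_u$ indexed by the rearrangements of $\mu$, with $S_N$ permuting positions. For $\nu\in\mathbb Z^N$ put
$$L(\nu,\delta_u)=\prod_j[u_j,\nu_j)\in\mathcal R,$$
and extend linearly. Then $L(w\nu,wv)=L(\nu,v)$, and $DL(\nu,v)=\sum_jL(\nu-\epsilon_j,v)$.

Given $u$, let $w$ be the longest permutation with $u_j=\mu_{w(j)}$ for all $j$. Define
$$e_u=\sum_{v\ge w}(-1)^{l(v)-l(w)}P_{w_0v,w_0w}(1)\,\delta_{(\mu_{v(1)},\dots,\mu_{v(N)})},\tag{5.2}$$
where $P_{\cdot,\cdot}$ are the Kazhdan–Lusztig polynomials. For weakly decreasing $\nu$, the element $L(\nu,e_u)$ equals $Z(\mathfrak n)$ if (5.1) holds, and is zero otherwise (Section A.4).

**Definition.** Consider the pairs $(u,\alpha)$, where $u$ is a word and $\alpha$ lies in the simplex $\alpha_1\ge\dots\ge\alpha_N\ge0$, $\sum\alpha_j=1$. Identify $(u,\alpha)$ with $(u',\alpha)$ if, for every $t>0$, the subwords of $u$ and $u'$ in the positions $\{j:\alpha_j=t\}$ are Knuth equivalent. Denote the quotient space by $\Omega(\mu)$.

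By Schensted insertion, a point of $\Omega(\mu)$ is a family of distinct numbers $t_i>0$ and non-empty semistandard tableaux $T_i$. The conditions are that $\sum t_i|T_i|=1$ and that the entries of all the tableaux together form a submultiset of $\mu$.

Put
$$X_u(\alpha)=\sum_{\kappa\in\mathbb Z^N}\alpha^\kappa L(\kappa,e_u).$$
This is a Kazhdan–Lusztig immanant of the matrix with entries $\sum_b\alpha_j^b\,[\mu_i,b)$. Its constant term $J_u(\alpha)$ is the same immanant of the matrix $(\alpha_j^{\mu_i})$.

**Theorem B.** *For $\alpha_1>\dots>\alpha_N>0$ one has $J_u(\alpha)>0$. The coefficients of*
$$\frac{X_u(\alpha)}{J_u(\alpha)}=\sum_{\mathfrak m}K(\mathfrak m,\omega)Z(\mathfrak m),\qquad\omega=(u,\alpha),\tag{5.3}$$
*extend to continuous functions on $\Omega(\mu)$. The map $\omega\mapsto K(\,\cdot\,,\omega)$ is a homeomorphism onto the Martin boundary of $\mathbb M(\mu)$, and every boundary point is extreme. The formula*
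$$\varphi(\mathfrak m)=\int_{\Omega(\mu)}K(\mathfrak m,\omega)\,\sigma(d\omega)$$
*is a bijection between probability measures $\sigma$ and normalized non-negative harmonic functions.*

For $u=(0,-1,\dots,1-N)$ the tableaux are columns, and (5.3) gives the Schur polynomials. For $u=(0,\dots,0)$ they are rows, and (5.3) gives the monomial symmetric polynomials.

In general the kernel is not polynomial. For $u=(3,0)$, its value at the segment $[3,4)$ is $(\alpha_1^4-\alpha_2^4)/(\alpha_1^3-\alpha_2^3)$. For $\mu=(2,1,0)$ there are six boundary points over each generic $\alpha$, and four over $(\frac13,\frac13,\frac13)$.

## 6. Positive harmonic polynomials

Call a finite-dimensional $W$-module $E$ with a basis $\{e_a\}$ *admissible* if

(i) each $c_w$ acts by a non-negative matrix;

(ii) whenever $c_we_a\ne0$, the vector $e_a$ occurs in $c_{w^{-1}}c_we_a$.

The modules $E$ of Section 1 and $E_\mu$ of Section 5 are admissible (Sections A.3 and A.4). Inequalities and absolute values in $E$ are taken coordinatewise, and $\|\cdot\|$ is the $\ell^1$ norm.

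Fix an admissible $E$ and a set $I$. Let $\mathfrak a_+$ be the closed dominant chamber of $W_I$. For an $I$-cell $C$, the basis vectors weakly and strictly below $C$ span $W_I$-submodules $E_{\preceq C}$ and $E_{\prec C}$. Let $E_C$ be their quotient, and let $\pi_C$ denote the projection to the coordinates in $C$.

Consider the kernel
$$\mathcal E(x,y)=\sum_{w\in W_I}e^{(wx,y)}\,w=\sum_{j\ge0}\mathcal E_j(x,y),$$
where $\mathcal E_j$ has degree $j$ in each variable. For $w\in W_I$ and a homogeneous $W_I$-invariant polynomial $q$,
$$\mathcal E(x,wy)=w\,\mathcal E(x,y),\qquad\mathcal E(x,y)\,w=\mathcal E(w^{-1}x,y),\qquad q(\partial_y)\mathcal E_j=q(x)\,\mathcal E_{j-\deg q}.\tag{6.1}$$

A *harmonic map* is a $W_I$-equivariant polynomial map from $\mathfrak a$ to a $W_I$-module which is killed by $q(\partial)$ for every such $q$ of positive degree. In particular it is killed by the Laplacian. Let $\gamma$ be the standard Gaussian measure. Equivariance and the mean value property give, for harmonic $H$,
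$$\int_{\mathfrak a_+}\mathcal E(x,y)H(x)\,\gamma(dx)=\int_{\mathfrak a}e^{(x,y)}H(x)\,\gamma(dx)=e^{|y|^2/2}H(y).\tag{6.2}$$

**Lemma 6.1.** *On $\mathfrak a_+\times\mathfrak a_+$ the matrix of $\mathcal E$ is non-negative. Its $(b,a)$ entry is positive almost everywhere if $b\preceq a$. There is a constant $B$ such that, for $a\in C$ and $x,y\in\mathfrak a_+$,*
$$\|\mathcal E(x,y)e_a\|\le B\,\|\pi_C\mathcal E(x,y)e_a\|.\tag{6.3}$$

*Proof.* Write $\mathcal E=\sum_{w\in W_I}k_w(x,y)c_w$. Take a self-dual module $U$ of the Levi subgroup attached to $I$, containing the trivial module and with weights generating $P$.

Apply (A.2) for this subgroup to $V=U^{\otimes n}$, with $\nu/\sqrt n\to x$ and $\nu'/\sqrt n\to y$. By the local central limit theorem, the element
$$\sum_{w\in W_I}e^{-(Q(y-wx),\,y-wx)/2}\,w$$
is a non-negative combination of the $c_w$. Here $Q$ is positive definite and commutes with $W_I$. This element is a positive multiple of $\mathcal E(Qx,y)$. Each root of $W_I$ is an eigenvector of $Q$, so $Q\mathfrak a_+=\mathfrak a_+$. Thus $k_w\ge0$ on $\mathfrak a_+\times\mathfrak a_+$.

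The functions $e^{(wx,y)}$ are linearly independent. Hence each $k_w$ is a non-zero analytic function, and is positive almost everywhere on that set. This proves the first two claims.

By (ii), every non-zero vector $c_we_a$ with $w\in W_I$ has a non-zero coordinate in $C$. There are finitely many such vectors, and the norm is additive on non-negative vectors. This gives (6.3). ∎

**Lemma 6.2.** *Let $H$ be a harmonic map to $E$ or to $E_C$, non-negative on $\mathfrak a_+$. If its coordinate $H_a$ is non-zero, then each coordinate $H_b$ with $b\preceq a$ is positive almost everywhere on $\mathfrak a_+$.*

*Proof.* Combine (6.2) with Lemma 6.1. ∎

**Theorem 6.1.** *To each cell $C$ there correspond an integer $d=d(C)$, a harmonic map $H_C:\mathfrak a\to E_{\preceq C}$, and polynomials $p_a$ for $a\in C$. The map and the polynomials are homogeneous of degree $d$, and have the following properties.*

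1. *For $a\in C$, $\mathcal E_je_a=0$ if $j<d$, and $\mathcal E_d(x,y)e_a=p_a(x)H_C(y)$.*
2. *$H_C\ge0$ on $\mathfrak a_+$, $\pi_CH_C\ne0$, and $p_a>0$ in the interior of $\mathfrak a_+$.*
3. *A non-zero homogeneous harmonic map to $E_C$ has degree at least $d$. If it has degree $d$, or is non-negative on $\mathfrak a_+$, it is proportional to $\pi_CH_C$.*
4. *If $C'\prec C$, then $d(C')>d(C)$.*

*Proof.* Let $d(a)$ be the least $j$ for which $\mathcal E_je_a$ is not identically zero. It is finite, since the exponentials are independent.

By (6.1), $\mathcal E(tx,y)c_we_a=O(t^{d(a)})$ as $t\downarrow0$, for $w\in W_I$. For $x,y\in\mathfrak a_+$, positivity gives the same bound for each $e_b$ occurring in $c_we_a$. Hence $d(b)\ge d(a)$ whenever $b\preceq a$.

Thus $d(a)$ takes a constant value $d$ on $C$, and $\mathcal E_j$ kills $E_{\preceq C}$ for $j<d$. On that submodule
$$\mathcal E_d(x,y)=\lim_{t\downarrow0}t^{-d}\mathcal E(tx,y),$$
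so $\mathcal E_d$ is non-negative for $x,y\in\mathfrak a_+$. By (6.1) it is harmonic in $y$. By (6.3), $\pi_C\mathcal E_de_a$ is a non-zero polynomial for every $a\in C$.

For continuous $f:\mathfrak a_+\to E_{\preceq C}$ of at most exponential growth, put
$$\Pi f(y)=\int_{\mathfrak a_+}\mathcal E_d(x,y)f(x)\,\gamma(dx).$$
This operator preserves positivity, and its values are harmonic maps of degree $d$. It also acts on functions with values in $E_{\prec C}$ and in $E_C$. Moreover,
$$f\ge0,\quad\pi_Cf\ne0\quad\Longrightarrow\quad\pi_C\Pi f\ne0.\tag{6.4}$$

Let $H\neq0$ be a homogeneous harmonic map of degree $j$ to $E_{\preceq C}$ or to $E_C$. Comparing lowest terms in (6.2), we find that $j\ge d$, that $\Pi H=H$ if $j=d$, and that $\Pi H=0$ if $j>d$. In particular $\Pi^2=\Pi$. By (6.4), a non-negative $H$ with values in $E_C$ must have degree $d$.

Now let $H$ be any harmonic map of degree $d$ to $E_C$. The function $\Pi|H|-|H|$ is non-negative and is killed by $\Pi$, so it vanishes by (6.4). Hence the positive and negative parts of $H$ on $\mathfrak a_+$ are restrictions of harmonic maps. By Lemma 6.2, one of them is zero.

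So every such $H$ has constant sign. These maps therefore form a space of dimension one, because the complement of the origin in a larger space is connected. Statement 3 will follow once $H_C$ is defined.

For statement 4, choose a non-negative harmonic map $H$ of degree $d$ to $E_{\preceq C}$ with $\pi_CH\ne0$. One exists by (6.4). On $\mathfrak a_+$ write $H=H'+H''$, where $H'$ has coordinates in $C$ and $H''$ has coordinates strictly below $C$. Let $R$ be the part of $\Pi H'$ strictly below $C$.

By (6.4) and Lemma 6.2, all coordinates of $R$ are positive almost everywhere. The equation $H=\Pi H$ gives $H''=\Pi H''+R$. Applying $\Pi$, we get $\Pi R=0$. Thus $\mathcal E_de_b=0$ for every $b\prec C$, which is statement 4.

It follows that there is no non-zero harmonic map of degree $d$ to $E_{\prec C}$. So the harmonic maps of degree $d$ to $E_{\preceq C}$ are the multiples of the map $H_C=H$ just chosen. This proves statement 1. Finally, $p_a$ is non-zero, non-negative on $\mathfrak a_+$, and killed by the Laplacian, since $\Delta_x\mathcal E_d=|y|^2\mathcal E_{d-2}$. The minimum principle completes statement 2. ∎

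The polynomial $p_a$ may vanish on the walls. The next lemma shows that it controls all higher terms nevertheless.

**Lemma 6.3.** *Let $a\in C$, and let $g$ range over a bounded set of polynomials of bounded degree. Uniformly for $\xi\in\mathfrak a_+$ with $|\xi|\le1$,*
$$\sum_{w\in W_I}g(w\xi)\,we_a=p_a(\xi)\Big[\big(g(\partial)H_C\big)(0)+O(|\xi|)\Big].\tag{6.5}$$

*Proof.* The left side is the value of $g(\partial_y)\mathcal E(\xi,y)e_a$ at $y=0$. For the components of $g$ of degree at most $d$, Theorem 6.1 gives the formula with no error. By homogeneity, it remains to bound the left side by a constant times $p_a(\xi)$ when $|\xi|=1$.

Choose a basis $f_i$ of the polynomial ring over its $W_I$-invariants. It suffices to bound the collection $\mathbf v(\xi)$ of vectors
$$v_i(\xi)=\sum_wf_i(w\xi)\,we_a .$$
Exponentiating the matrix of multiplication by $(\,\cdot\,,y)$ in this basis gives
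$$\mathcal E(\xi,y)e_a=\sum_ig_i(\xi,y)\,v_i(\xi).$$
The functions $g_i$ are entire, and have exponential growth in $y$ uniformly for $|\xi|=1$.

Suppose that $p_a(\xi_n)/\|\mathbf v(\xi_n)\|\to0$ for some unit vectors $\xi_n\in\mathfrak a_+$. Along a subsequence, the functions
$$f^{(n)}(y)=\mathcal E(\xi_n,y)e_a\big/\|\mathbf v(\xi_n)\|$$
converge, with their derivatives and under a common exponential bound, to an entire function $f$. The vectors $(f_i(\partial)f)(0)$ have total norm one, so $f\ne0$. Also $f\ge0$ on $\mathfrak a_+$, and (6.3) gives $\pi_Cf\ne0$ there.

On the other hand, a Gaussian integration gives
$$\int_{\mathfrak a_+}\mathcal E(x,y)\,\mathcal E(\xi,x)e_a\,\gamma(dx)=e^{(|\xi|^2+|y|^2)/2}\,\mathcal E(\xi,y)e_a .$$
Its component of degree $d$ in $y$ shows that
$$\Pi f^{(n)}=e^{1/2}\,p_a(\xi_n)H_C\big/\|\mathbf v(\xi_n)\|.$$
Hence $\Pi f=0$, contrary to (6.4). ∎

**Lemma 6.4.** *The maps $H_C$ are linearly independent. Every harmonic map $H:\mathfrak a\to E$ which is non-negative on $P\cap\mathfrak a_+$ is a non-negative combination of them.*

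*Proof.* Independence follows from the triangular form of their supports.

List the cells so that higher cells come first. Suppose that we have subtracted from $H$ non-negative multiples of the maps $H_{C'}$ with $C'$ listed before $C$, and that the remainder vanishes in all those cells. Its projection $R$ to $C$ is then a harmonic map to $E_C$.

By Theorem 6.1(3), $R$ has no components of degree less than $d(C)$. By Theorem 6.1(4), $R-\pi_CH$ has degree less than $d(C)$. So, if $R\ne0$, its top homogeneous component equals that of $\pi_CH$. This component is non-negative on the rational rays of $\mathfrak a_+$, and hence on $\mathfrak a_+$.

Theorem 6.1(3) now shows that $R=c\,\pi_CH_C$ with $c\ge0$. Subtract $cH_C$ and continue. ∎

For a dominant $x$ with stabilizer $W_I$, define
$$F_{x,C}(\nu)=\sum_{w\in W/W_I}e^{(wx,\nu)}\,wH_C(w^{-1}\nu).\tag{6.6}$$

**Lemma 6.5.** *The map $F_{x,C}$ is $W$-equivariant and non-negative on dominant weights. For $a\in C$ and regular dominant $\xi$,*
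$$\sum_{w\in W}e^{(w(x+t\xi),\nu)}\,we_a=t^{d(C)}p_a(\xi)F_{x,C}(\nu)+O(t^{d(C)+1}).\tag{6.7}$$

*Proof.* Split the sum into cosets of $W_I$ and apply Theorem 6.1(1). The left side is equivariant in $\nu$. For $t>0$ and dominant $\nu$ it is non-negative, by Lemma 6.1 for the whole group $W$. ∎

## 7. The dimension formula and its asymptotics

We return to $\mathbb M(\mu)$. After a translation of all segments we may assume that $\mu_N\ge0$. Write $(x\downharpoonright k)=x(x-1)\cdots(x-k+1)$, and put
$$f_\kappa(\nu)=\prod_j(\nu_j\downharpoonright\kappa_j),\qquad\Theta(\nu,v)=\sum_{\kappa\in\mathbb Z_{\ge0}^N}f_\kappa(\nu)L(\kappa,v).$$
A subscript $m$ will denote the component of degree $m$ in $\mathcal R$. It consists of the terms with $|\kappa|=|\mu|+m$.

**Lemma 7.1.** *If $\mathfrak n$ has level $n$, right ends $\nu$ and word $u$, then $\Theta_0(\nu,e_u)>0$. For $m\le n$,*
$$\sum_{|\mathfrak m|=m}K(\mathfrak m,\mathfrak n)Z(\mathfrak m)=\frac{\Theta_m(\nu,e_u)}{(n\downharpoonright m)\,\Theta_0(\nu,e_u)}.\tag{7.1}$$

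*Proof.* The multinomial formula gives
$$D^{n-m}L(\nu,e_u)=\frac{(n-m)!}{\prod_j\nu_j!}\,\Theta_m(\nu,e_u).$$
The left side is $\sum\dim(\mathfrak m,\mathfrak n)Z(\mathfrak m)$. For $m=0$ it is the dimension of $Z(\mathfrak n)$. ∎

Let $\alpha_1\ge\dots\ge\alpha_N>0$, with stabilizer $W_I$. Put $x=\log\alpha$, and let $C$ be an $I$-cell. Define
$$X^{\alpha,C}=\sum_\kappa\alpha^\kappa L(\kappa,H_C(\kappa))=\frac{|W_I|}{N!}\sum_\kappa L(\kappa,F_{x,C}(\kappa)).\tag{7.2}$$
By Lemma 6.5, this is a non-negative combination of simple modules.

If $\kappa$ is strictly decreasing and $\kappa_N>\mu_1$, the coefficients of the modules with right ends $\kappa$ form the vector $|W_I|F_{x,C}(\kappa)$. An exponential polynomial is determined by its values at such $\kappa$. Hence, for fixed $\alpha$, the series $X^{\alpha,C}$ are linearly independent, even on the vertices with $N$ non-empty segments.

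By (6.7), $X^{\alpha,C}$ is a limit of multiples of $X_u(\alpha')$ with $\alpha'\to\alpha$. Therefore $DX^{\alpha,C}=(\sum\alpha_j)X^{\alpha,C}$. Every vertex has positive dimension, so the constant term $X_0^{\alpha,C}$ is positive.

**Lemma 7.2.** *Let $s\to\infty$, and let $\nu$ be weakly decreasing with $\xi=\nu/s-\alpha\to0$. For $u\in C$ there is a constant $c>0$, independent of $m$, such that*
$$\Theta_m(\nu,e_u)=s^{|\mu|+m}\,p_u(\xi)\big[cX_m^{\alpha,C}+o(1)\big].$$

*Proof.* Averaging over $W_I$ gives
$$\Theta(\nu,v)=\frac1{|W_I|}\sum_\kappa L\Big(\kappa,\sum_{w\in W_I}f_\kappa(w\nu)\,wv\Big).\tag{7.3}$$
As polynomials in $\xi$, the expressions $s^{-|\kappa|}f_\kappa(s\alpha+s\xi)$ converge to $(\alpha+\xi)^\kappa$. By Lemma 6.3, the inner sum for $v=e_u$ equals
$$s^{|\kappa|}p_u(\xi)\,[h_\kappa+o(1)],$$
where $h_\kappa$ is the leading vector in (6.5) for the polynomial $(\alpha+\xi)^\kappa$.

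To find $h_\kappa$, fix $\zeta$ in the interior of $\mathfrak a_+$, put $\xi_j=\alpha_j(e^{t\zeta_j}-1)$ in (6.5), and let $t\downarrow0$. The left side becomes $\alpha^\kappa\mathcal E(t\zeta,\kappa)e_u$. Theorem 6.1(1) gives
$$h_\kappa=\frac{p_u(\zeta)}{p_u(\alpha_1\zeta_1,\dots,\alpha_N\zeta_N)}\;\alpha^\kappa H_C(\kappa).$$
The scalar factor is positive and does not depend on $\kappa$. ∎

We can now define the kernel on the whole of $\Omega(\mu)$. Given $(u,\alpha)$, delete the positions at which $\alpha_j=0$. This leaves a vector $\alpha^+$ and a word $u^+$. Let $C$ be the cell of $u^+$ for the stabilizer of $\alpha^+$, and put
$$X^\omega=X^{\alpha^+,C}\big/X_0^{\alpha^+,C}=\sum_{\mathfrak m}K(\mathfrak m,\omega)Z(\mathfrak m).\tag{7.4}$$
By Section A.5, the pair $(\alpha^+,C)$ carries exactly the same information as the point $\omega\in\Omega(\mu)$. When the $\alpha_j$ are distinct and positive, (7.4) reduces to (5.3), and in particular $J_u(\alpha)>0$.

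**Theorem 7.1.** *Let $\mathfrak n$ run through vertices with a fixed word $u$, with levels $n\to\infty$ and with $\nu/n\to\alpha$. Then $K(\mathfrak m,\mathfrak n)\to K(\mathfrak m,\omega)$ for every $\mathfrak m$, where $\omega$ is the class of $(u,\alpha)$.*

*Proof.* It suffices to prove this along a further subsequence of any subsequence. So we may divide the positions into consecutive groups, with scales
$$s_1=n\gg s_2\gg\dots\gg s_r\gg s_{r+1}=1 .$$
In group $i\le r$, the ratios $\nu_j/s_i$ have finite positive limits. In the last group, which may be empty, the $\nu_j$ are constant.

Let $u^{(i)}$ be the subwords. Let $\xi^{(i)}$ be the deviations of these ratios from their limits, with $\xi^{(r+1)}=0$. Let $W_I$ be the product of the stabilizers of the limit vectors in the first $r$ groups. For an integer vector $\kappa$, write $s^\kappa=\prod_is_i^{|\kappa^{(i)}|}$.

By Section A.5,
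$$e_u=\tilde e+z,\qquad\tilde e=\bigotimes_ie_{u^{(i)}} .$$
Here $z$ is a combination of vectors $\delta_v$ whose partial sums at the ends of the groups are at most those of $u$, with at least one strict inequality. Summation by parts gives $s^v=o(s^u)$ for all these $v$.

The cell module of $u$ is the tensor product of the cell modules of the subwords. Hence $p_u(\xi)$ is a positive multiple of $\prod_{i\le r}p_{u^{(i)}}(\xi^{(i)})$.

The map $\Theta$ is multiplicative on tensor products. Apply Lemma 7.2 to the first $r$ factors. The last factor is fixed, and has a positive constant term by Lemma 7.1. Since $s_i=o(n)$ for $i>1$, we obtain
$$\Theta_m(\nu,\tilde e)=s^un^mp_u(\xi)\big[c\,X_m^\omega+o(1)\big],\tag{7.5}$$
with $c>0$ independent of $m$.

Next, $z$ is the image of $e_u$ under a $W_I$-equivariant coordinate projection in the basis $\{\delta_v\}$. Lemma 6.3 therefore gives
$$\sum_{w\in W_I}f_\kappa(w\nu)\,wz=O\big(s^\kappa p_u(\xi)\big).$$
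This sum involves only words $v$ of the kind described above. If $L(\kappa,\delta_v)\ne0$ and $|\kappa|=|\mu|+m$, then $\kappa\ge v$ coordinatewise, and so
$$s^\kappa\le s^vn^m=o(s^un^m).$$
By (7.3), the contribution of $z$ is absorbed in the error term of (7.5).

Thus (7.5) holds with $e_u$ in place of $\tilde e$. Its case $m=0$ and Lemma 7.1 show that $p_u(\xi)\ne0$. Substitution in (7.1) proves the theorem. ∎

## 8. Regular sequences and the proofs of the theorems

Call a sequence of vertices *regular* if it satisfies the hypotheses of Theorem 7.1 for some $(u,\alpha)$.

*Proof of Theorem B.* Every sequence whose levels tend to infinity has a regular subsequence. Every pair $(u,\alpha)$ arises from a regular sequence: take strictly decreasing right ends, all greater than $\mu_1$. So the Martin boundary consists exactly of the functions $K(\,\cdot\,,\omega)$.

A diagonal choice of regular sequences shows that these functions depend continuously on $\alpha$ for fixed $u$. Hence they are continuous on $\Omega(\mu)$.

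For $k\ge1$, let $D_k$ be the derivation of $\mathcal R$ with $D_k[a,b)=[a,b-k)$. From (5.3) and continuity,
$$D_kX^\omega=\Big(\sum_j\alpha_j^k\Big)X^\omega.\tag{8.1}$$
In particular $X^\omega$ determines $\alpha$.

Fix $\alpha$, with $l$ non-zero coordinates. The finitely many series $X^\omega$ over $\alpha$ are linearly independent. Indeed, restrict them to the vertices with $l$ non-empty segments and a given multiset of left ends. Only those $\omega$ whose tableaux have that multiset of entries survive, and their independence was shown after (7.2).

Thus $\omega\mapsto K(\,\cdot\,,\omega)$ is a continuous bijection from a compact space onto the Martin boundary. It is therefore a homeomorphism.

Suppose that $X^\omega=\int X^{\omega'}\sigma(d\omega')$ for a probability measure $\sigma$. Apply $D_k$ and $D_k^2$ and take constant terms. By (8.1), each power sum of $\alpha'$ has the same mean as the corresponding power sum of $\alpha$, and has zero variance. So $\sigma$ is concentrated over $\alpha$, and linear independence forces $\sigma=\delta_\omega$.

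By the theorem quoted in Section 2, every boundary point is extreme, and the integral representation exists and is unique. ∎

*Proof of Theorem A.* To a $W$-equivariant map $F:P\to E$ assign the formal sum
$$X=\sum_{\nu\in P}L(\nu,F(\nu)).$$
We first show that this is a bijection onto all formal sums of simple objects, and that $X\ge0$ exactly when $F\ge0$ on dominant weights.

For dominant $\nu$, the corresponding component of $X$ is $[W:W_\nu]\,L(\nu,F(\nu))$, and $F(\nu)$ is $W_\nu$-invariant. Tensor $L(\nu,v)$ with the irreducible module of highest weight $\rho$. By (A.1), the component at $\nu+\rho$ is
$$L\Big(\nu+\rho,\sum_{w\in W_\nu}wv\Big).$$
Hence $L(\nu,\cdot)$ is injective on $W_\nu$-invariant vectors.

Each simple object with infinitesimal character $\nu$ has the form $L(\nu,e_a)$. We may replace $e_a$ by its $W_\nu$-average. That average is non-negative, because $\sum_{w\in W_\nu}w$ is an element of the Kazhdan–Lusztig basis. This proves both assertions.

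By (A.1), equation (1.1) becomes
$$\sum_\eta m_V(\eta)F(\nu+\eta)=\chi_V(x)F(\nu)\quad\text{for all }V.\tag{8.2}$$
The scalar solutions of (8.2) are the linear functionals on the coordinate ring of the fibre of $T\to T/W$ through $e^x$, where $T$ is the maximal torus. This fibre is finite and is supported on the orbit of $e^x$.

In logarithmic coordinates at $e^x$, the completed local ring of $T/W$ is the ring of $W_I$-invariant power series. So the local ring of the fibre is the coinvariant algebra of $W_I$, whose dual is the space of harmonic polynomials. Consequently the equivariant solutions of (8.2) are precisely
$$F(\nu)=\sum_{w\in W/W_I}e^{(wx,\nu)}\,wH(w^{-1}\nu),$$
where $H:\mathfrak a\to E$ is a harmonic map for $W_I$, uniquely determined by $F$.

Suppose that $F\ge0$ on dominant weights. Choose a dominant $\varpi\in P$ with stabilizer $W_I$. Then $(wx,\varpi)<(x,\varpi)$ for $w\notin W_I$, and $H$ is invariant under translation by $\varpi$. For $\nu\in P\cap\mathfrak a_+$, the weight $\nu+n\varpi$ is dominant when $n$ is large. Hence
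$$H(\nu)=\lim_{n\to\infty}e^{-(x,\nu+n\varpi)}F(\nu+n\varpi)\ge0 .$$
By Lemma 6.4, $F$ is a unique non-negative combination of the maps $F_{x,C}$.

Conversely, each $F_{x,C}$ is a solution that is non-negative on dominant weights, by Lemma 6.5. Finally, the formal sum (1.2) corresponds to $1/|W|$ times the left side of (6.7). This gives the stated description of the rays. ∎

## Appendix

### A.1. The Kazhdan–Lusztig basis

Put $c_w=\sum_{v\le w}P_{v,w}(1)\,v$. We use the following properties; see [10], [2] and [8].

- Products of the $c_w$ are non-negative combinations of the $c_w$.
- For two elements of one coset of $W_I$, the Kazhdan–Lusztig polynomial equals that of their components in $W_I$.
- If $w$ is the longest element of $W_I$, then $c_w=\sum_{v\in W_I}v$.
- The right cells of $S_N$ are the Knuth classes.

### A.2. Coherent continuation

There are a $W$-action on $E$ and linear maps $v\mapsto L(\nu,v)$ to the virtual modules with infinitesimal character $\nu$. They satisfy $L(\rho,v)=v$ and
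$$L(w\nu,wv)=L(\nu,v),\qquad L(\nu,v)\otimes V=\sum_\eta m_V(\eta)L(\nu+\eta,v).\tag{A.1}$$
For dominant $\nu$, the non-zero elements $L(\nu,e_a)$ list the simple objects with infinitesimal character $\nu$ without repetition. If $\nu$ is also regular, none of them is zero. See [4] and [14, Chapter VII].

### A.3. Projective functors

By [4] and the Kazhdan–Lusztig theorem [3], each $c_w$ acts on $E$ as the class of an exact functor $\theta_w$, adjoint to $\theta_{w^{-1}}$. Exactness gives property (i) of Section 6. Property (ii) follows from
$$\operatorname{Hom}(L,\theta_{w^{-1}}\theta_wL)=\operatorname{End}(\theta_wL).$$

For regular dominant $\nu,\nu'$ one has
$$\sum_{w\in W}m_V(\nu'-w\nu)\,w\ \in\ \sum_{w\in W}\mathbb Z_{\ge0}\,c_w.\tag{A.2}$$
This expresses the decomposition of the $\nu'$-block of the projective module $M(\nu)\otimes V$ into indecomposable projectives.

### A.4. Multisegments

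For the ring $\mathcal R$ and the restriction functor, see [21] and [13]. The theorem of Arakawa and Suzuki [1], [19], with left and right ends interchanged, concerns the linear map
$$M(\kappa)\mapsto\prod_i[\mu_i,\kappa_i)$$
on the Grothendieck group of category $\mathcal O$ for $\mathfrak{gl}_N$.

It sends the simple quotient of $M(\kappa)$ to $Z(\{[\mu_i,\kappa_i)\})$ provided that $\kappa_i\ge\mu_i$ for all $i$, and that $\kappa_i\le\kappa_{i+1}$ whenever $\mu_i=\mu_{i+1}$. It sends all other simple modules to zero.

Together with the Kazhdan–Lusztig character formula, this gives the assertion following (5.2). It also presents $E_\mu$ as the quotient of the module $E$ of category $\mathcal O$ by a submodule spanned by basis vectors. Properties (i) and (ii) pass to such a quotient.

### A.5. Cutting a word into blocks

Divide the positions into consecutive blocks. Going up in the Bruhat order in (5.2) weakly decreases every partial sum of the word. Since $w$ was chosen longest, leaving its coset for the block-preserving subgroup strictly decreases a partial sum at the end of some block.

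By Section A.1, the terms which stay in the coset add up to $\bigotimes_ie_{u^{(i)}}$, where the $u^{(i)}$ are the subwords of $u$. Filtering by these partial sums, we see that the cell modules of the block-preserving subgroup are tensor products of cell modules of the blocks.

Standardization respects Knuth equivalence. Hence two words lie in the same cell exactly when their corresponding subwords are Knuth equivalent.
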